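# The Forward Search from an arbitrary start: an exact Bahadur–Kiefer law for the forward residuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Forward Search fits a regression to subsets of increasing size and monitors a sequence of forward residuals. Johansen and Nielsen (*Bernoulli* **22** (2016) 1131–1183) found a uniform Bahadur representation for these residuals. They assume more than eight moments and an initial estimator converging faster than $n^{-1/4}$. We show that the representation holds simultaneously for all starting values after $O(\log n)$ steps, and that any moment beyond the second suffices. The condition on the regressors that permits an arbitrary start has a sharp threshold. The remainder has exact order $n^{-1/4}(\log n)^{1/2}$, and we identify its random leading constant. The regressors may be stationary or trending. The proof combines a descent property of trimmed sums of squares, a martingale oscillation bound and an embedding in Poisson processes.

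## 1. Introduction

### 1.1. The Forward Search and its start

The Forward Search of Hadi and Simonoff [12] and Atkinson and Riani [1] orders the observations of a regression by their agreement with the model. A fit to $m$ observations is used to select the $m+1$ observations with the smallest absolute residuals, and these give the next fit. The largest selected absolute residual is the forward residual. An unusually large value signals an outlier, so its distribution in a sample without outliers is needed.

In applications the search often begins with a handful of observations, sometimes chosen at random. Searches with different starts are seen to merge, see Atkinson and Riani [2] for the multivariate case. The asymptotic theory, in contrast, assumes that an accurate estimator is at hand when the subset has reached a fixed fraction of the sample.

### 1.2. Purpose of paper and results

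Theorem 3.1 of Johansen and Nielsen [15] approximates the forward residuals by the empirical process of the absolute errors. In the stationary case the initial estimation error must be $O_P(n^{-1/4-\eta})$ for some $0<\eta\le1/4$. The remainder is then $o_P(n^{-\omega})$ for $\omega<\eta-\kappa$, where $n^\kappa$ is the order of the largest regressor. We improve this theorem in three ways.

First, the start may be arbitrary. This requires a strictly unimodal density, and that the fraction of regressors near any hyperplane is below the fraction of the sample at which monitoring begins. An example shows that this threshold cannot be moved. Without these two conditions, consistency of the start suffices, at any rate.

Second, the size of the remainder is found exactly. After $O(\log n)$ steps its supremum is $n^{-1/4}(\log n)^{1/2}$ times an explicit random variable, up to smaller terms. That variable does not depend on the start. Unlike the first order term, it does depend on the regressors.

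Third, errors and regressors need only moments of some order above two, whatever the dimension. The expansions in [15] for the regression estimator, the variance estimator and the scaled forward residuals are also extended to arbitrary starts. The last two need four moments of the errors.

### 1.3. History and background

The closest work is [15], with the corrigendum [4]. Its empirical process theory builds on Koul and Ossiander [18]. That theory was refined by Berenguer-Rico, Johansen and Nielsen [5], and Jiao [13] has carried it to instrumental variables. These papers consider estimators in shrinking neighbourhoods of the true parameter. Consistency of the multivariate Forward Search is studied by Cerioli, Farcomeni and Riani [7].

Near the true parameter we use the autoregressive approximation of Johansen and Nielsen [14, 15], extended to neighbourhoods that shrink arbitrarily slowly. To reach such a neighbourhood we adapt the concentration step inequality of Rousseeuw and Van Driessen [20] to subsets of growing size. The condition on hyperplanes is of the type used by Davies [9] and Johansen and Nielsen [16] to bound robust estimators.

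For independent observations without estimated parameters, the exact uniform size of the remainder in the representation of Bahadur [3] is due to Kiefer [17], see also Deheuvels and Mason [10]. Theorem 3.1 below extends that result to the Forward Search. The upper bound uses the inequality of Freedman [11]. For the lower bound, the dependence caused by the regressors is removed with the time change theorem of Meyer [19]. The passage from probabilities to quantiles follows Csörgő and Révész [8].

Section 2 defines the model and the algorithm. Section 3 has the main results and Section 4 the empirical process results. Proofs are in Appendices A and B.

## 2. Model and Forward Search algorithm

### 2.1. Model

Let
$$y_i=x_i'\beta+\sigma\varepsilon_i,\qquad i=1,\dots,n,$$
where $\sigma>0$ and $\dim x$ is fixed. The errors $\varepsilon_i$ have a symmetric density $f$ with derivative $\dot f$ and distribution function $F$. Then $|\varepsilon_i|$ has distribution function $G=2F-1$. Put
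$$c_\psi=G^{-1}(\psi),\qquad \tau_\psi=E\,\varepsilon_1^21_{(|\varepsilon_1|\le c_\psi)},\qquad \rho_\psi=2c_\psi f(c_\psi)/\psi .$$
Here $c_1\le\infty$ is the end of the support, and $f(c_1)=c_1f(c_1)=0$. The $\lceil n\psi\rceil$th smallest $|\varepsilon_i|$ is denoted $\hat c_\psi$.

For a non-random invertible matrix $N$, depending on $n$, let
$$w_i=n^{1/2}N'x_i,\qquad \Sigma_n=n^{-1}\sum_{i=1}^nw_iw_i' .$$
For stationary regressors $N=n^{-1/2}I$ and $w_i=x_i$.

### 2.2. Forward Search algorithm

Fix $0<\psi_0<1$, let $m_0=\lfloor n\psi_0\rfloor$, and choose a starting value $\hat\beta^{(m_0)}$.

**Algorithm 2.1.** For $m=m_0,\dots,n-1$:

1. Let $S^{(m+1)}$ consist of $m+1$ indices with the smallest values of $|y_i-x_i'\hat\beta^{(m)}|$, breaking ties in any way.
2. Let the forward residual $\hat z^{(m)}$ be the largest of these $m+1$ values.
3. Let $\hat\beta^{(m+1)}$ be any least squares estimator on $S^{(m+1)}$, and $(\hat\sigma^{(m+1)})^2$ its mean squared residual on that set.

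Any sequence produced in this way is called a *search*. A run begun before step $m_0$, for instance from $\dim x$ observations, is a search from step $m_0$ onwards. We write
$$\hat z_\psi=\hat z^{(\lfloor n\psi\rfloor)},\qquad b_m=\sigma^{-1}N^{-1}(\hat\beta^{(m)}-\beta),\qquad t_m=n^{-1/2}b_m .$$
The residuals at step $m$ are then $\sigma(\varepsilon_i-w_i't_m)$.

## 3. The main results

### 3.1. Assumptions

**Assumption 3.1.** For a filtration $(\mathcal F_i)$, the regressor $x_i$ is $\mathcal F_{i-1}$-measurable, while $\varepsilon_i$ is $\mathcal F_i$-measurable and independent of $\mathcal F_{i-1}$. For some $q>2$:

(i) The density is symmetric and continuously differentiable on $\mathbb R$, and

- (a) $E|\varepsilon_1|^q<\infty$, and $\dot f(c)\to0$ as $c\to\infty$;
- (b) $\gamma=\sup_{0<c<c_1}\{1-F(c)\}|\dot f(c)|/f(c)^2<\infty$;
- (c) $f$ is non-increasing on $[0,\infty)$, and $f(c)<f(0)$ for $c>0$.

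(ii) The regressors satisfy $\Sigma_n^{-1}=O_P(1)$ and $n^{-1}\sum_i|w_i|^q=O_P(1)$.

The second assumption specifies a class $\mathcal S_n$ of searches. Define
$$\lambda_n(a)=\sup_{|u|=1}n^{-1}\#\{i:|w_i'u|\le a\}.$$

**Assumption 3.2.** One of the following holds.

(A) *Arbitrary start.* $\mathcal S_n$ contains all searches, $f$ is strictly decreasing on $[0,c_1)$, and for some $\lambda<\psi_0$,
$$\lim_{a\downarrow0}\limsup_{n\to\infty}P\{\lambda_n(a)>\lambda\}=0.\tag{3.1}$$

(B) *Consistent start.* $\mathcal S_n$ contains the searches with $|t_{m_0}|\le\delta_n$, for a given sequence $\delta_n\to0$.

**Remark 3.1.** Assumption 3.1 of [15] implies the present Assumption 3.1 with $q=8$. It also places the search in class (B), with $\delta_n=n^{-1/4}$, with probability tending to one. The normal density, and the $t$-densities with more than two degrees of freedom, satisfy all the conditions on $f$.

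**Example 3.1.** *Condition (3.1).* Suppose the empirical distribution of $w_1,\dots,w_n$ converges in distribution to a random probability measure that gives mass at most $\lambda_0$ to every hyperplane through the origin. The map $\mu\mapsto\sup_{|u|=1}\mu(|w'u|\le a)$ is upper semicontinuous. By compactness of the sphere it decreases to the largest hyperplane mass as $a\downarrow0$. The portmanteau theorem therefore gives (3.1) for every $\lambda>\lambda_0$.

We have $\lambda_0=0$ for an intercept together with stationary ergodic regressors having a density, or with polynomial trends, or with a random walk with centred finite variance increments. Every $\psi_0>0$ is then allowed. See [16] for a detailed study of such conditions.

**Example 3.2.** *The threshold $\lambda<\psi_0$ is sharp.* Let $x_i$ consist of the indicators of two groups, the first of size $\lfloor\lambda n\rfloor$, where $1/2\le\lambda<1$. Then $\lambda_n(a)\to\lambda$ for small $a$. Take $t_5$ errors and $\psi_0<\psi_1<\lambda$. Start the first coefficient at its true value and the second at the largest response in the second group. The gap between the two largest errors in that group diverges in probability.

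The following induction is valid for $m\le n\psi_1$ with probability tending to one. Suppose the second coefficient has not moved, and the first coordinate of $t_m$ is bounded by $K=\{2(\tau_1+1)/\psi_0\}^{1/2}$. For a constant $K_1$, more than $n\psi_1+1$ absolute residuals in the first group are below $K_1$. In the second group one is zero and the rest exceed $K_1$. So only that one is selected, and the second coefficient stays fixed. The first coordinate of $t_{m+1}$ is a mean of $m$ errors, and is bounded by $(\sum_i\varepsilon_i^2/m)^{1/2}\le K$.

These $m$ errors lie in an interval of length $2\hat z^{(m)}/\sigma$. The Glivenko–Cantelli theorem and unimodality give $\lambda G(\hat z_\psi/\sigma)\ge\psi-o_P(1)$. Thus $\hat z_\psi/\sigma$ is not even consistent for $c_\psi$ when $\psi_0\le\psi\le\psi_1$.

### 3.2. The results

The results involve the processes
$$\mathbb G_n(c)=n^{-1/2}\sum_i\{1_{(|\varepsilon_i|\le c)}-G(c)\},\qquad \mathbb K_n(c)=n^{-1/2}\sum_iw_i\varepsilon_i1_{(|\varepsilon_i|\le c)},$$
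$$\mathbb B_n(\psi)=\frac{\Sigma_n^{-1}\mathbb K_n(c_\psi)}{\psi-2c_\psi f(c_\psi)} .$$
The two remainders bounded in Theorem 3.1 of [15] are
$$R_\psi=2f(c_\psi)n^{1/2}(\hat z_\psi/\sigma-c_\psi)+\mathbb G_n(c_\psi),\qquad D_\psi=2f(c_\psi)n^{1/2}(\hat z_\psi/\sigma-\hat c_\psi).$$
Their sizes will be expressed through $r_n=n^{-1/4}(\log n)^{1/2}$ and
$$V_n(\psi)=\frac1n\sum_i\max\{|\mathbb G_n(c_\psi)|,\,2f(c_\psi)|w_i'\mathbb B_n(\psi)|\},\qquad W_n(\psi)=\frac1n\sum_i2f(c_\psi)|w_i'\mathbb B_n(\psi)| .$$

The function $\rho_\psi$ is continuous on $(0,1]$, and it is below one by Assumption 3.1(i)(c). Hence $\rho_*=\max_{\psi_0\le\psi\le1}\rho_\psi<1$. Fix $\Gamma>1/\{2\log(1/\rho_*)\}$ and put
$$m_1=m_0+\lceil\Gamma\log n\rceil,\qquad \Psi_n=[m_1/n,\ n/(n+1)].$$
A remainder is $o_P(1)$ *uniformly over $\mathcal S_n$* if its supremum over $\mathcal S_n$ vanishes in outer probability. The start may therefore depend on the data in any way.

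**Theorem 3.1.** *Suppose Assumptions 3.1 and 3.2 hold. Then, uniformly over $\mathcal S_n$:*

(a) $\displaystyle r_n^{-1}\sup_{\psi\in\Psi_n}|R_\psi|=\sup_{\psi_0\le\psi\le1}V_n(\psi)^{1/2}+o_P(1)$;

(b) $\displaystyle r_n^{-1}\sup_{\psi\in\Psi_n}|D_\psi|=\sup_{\psi_0\le\psi\le1}W_n(\psi)^{1/2}+o_P(1)$;

(c) *the forward residuals $\hat z_\psi,\tilde z_\psi$ of any two searches satisfy* $\sup_{\psi\in\Psi_n}f(c_\psi)n^{1/2}|\hat z_\psi-\tilde z_\psi|=o_P(r_n)$.

The right-hand sides of (a) and (b) are $O_P(1)$ by Theorem 4.2 below. Since $V_n(\psi)\ge|\mathbb G_n(c_\psi)|$, the right-hand side of (a) is also bounded away from zero in probability. The rate $r_n$ is therefore exact. Replacing $\mathbb B_n$ by zero in (a) gives Kiefer's formula for known $\beta$. Thus estimation of $\beta$ matters at the second order, while by (c) the start does not.

If the start converges at the rate assumed in [15], the first $\Gamma\log n$ steps can be included.

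**Theorem 3.2.** *Suppose Assumption 3.1 holds and $b_{m_0}=O_P(n^{1/4-\eta})$, where $0<\eta\le1/4$. Then*
$$\sup_{\psi_0\le\psi\le n/(n+1)}(|R_\psi|+|D_\psi|)=O_P\{n^{-2\eta}+n^{-1/8-\eta/2}(\log n)^{1/2}\}.$$

This is $o_P(n^{-\omega})$ for all $\omega<\eta$, so it implies Theorem 3.1 of [15]. For example, an $n^{1/3}$-consistent start has $\eta=1/12$. Then [15] needs at least 25 moments of the regressors and gives exponents below $1/12$. Apart from a logarithm, the exponent here is $1/6$ from the first step and $1/4$ from step $m_1$.

The next result concerns the regression estimators.

**Theorem 3.3.** *Suppose Assumptions 3.1 and 3.2 hold. Then, uniformly over $\mathcal S_n$,*
$$\max_{m_1\le m\le n}|b_m-\mathbb B_n(m/n)|=o_P(1).$$

Finally, let $(\hat\sigma^{(m)}_{\rm corr})^2=(m/n)(\hat\sigma^{(m)})^2/\tau_{m/n}$ and
$$\mathbb L_n(\psi)=\tau_\psi^{-1}n^{-1/2}\sum_i\{\min(\varepsilon_i^2,c_\psi^2)-E\min(\varepsilon_1^2,c_\psi^2)\}.$$

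**Theorem 3.4.** *Suppose Assumptions 3.1 and 3.2 hold and $E\varepsilon_1^4<\infty$. Write $\psi=m/n$. Then, uniformly over $\mathcal S_n$,*
$$\max_{m_1\le m\le n}\big|n^{1/2}\{(\hat\sigma^{(m)}_{\rm corr}/\sigma)^2-1\}-\mathbb L_n(\psi)\big|=o_P(1),$$
$$\max_{m_1\le m<n}\big|2f(c_\psi)n^{1/2}(\hat z^{(m)}/\hat\sigma^{(m)}_{\rm corr}-c_\psi)+\mathbb G_n(c_\psi)+c_\psi f(c_\psi)\mathbb L_n(\psi)\big|=o_P(1).$$

In case (A), the bands derived in [15] for the scaled forward residuals therefore remain valid after step $m_1$ for any start.

### 3.3. Application to stationary regressors

Let $\mathbb G$ be a Brownian bridge, and $\mathbb W$ an independent standard Brownian motion of dimension $\dim x$.

**Theorem 3.5.** *In Theorem 3.1, let $w_i=x_i$ be stationary and ergodic with law $P_x$ and $\Sigma=Ex_1x_1'>0$. Put*
$$\mathbb Z(\psi)=\frac{2f(c_\psi)}{\psi-2c_\psi f(c_\psi)}\Sigma^{-1/2}\mathbb W(\tau_\psi).$$
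*Then, for any sequence of searches in $\mathcal S_n$, the left-hand sides of* (a) *and* (b) *converge jointly in distribution to*
$$\sup_{\psi_0\le\psi\le1}\Big[\int\max\{|\mathbb G(\psi)|,|x'\mathbb Z(\psi)|\}P_x(dx)\Big]^{1/2},\qquad \sup_{\psi_0\le\psi\le1}\Big[\int|x'\mathbb Z(\psi)|P_x(dx)\Big]^{1/2}.$$

Both limits are positive almost surely.

## 4. Auxiliary results for weighted and marked empirical processes

### 4.1. Localisation

Assumption 3.1 is in force from now on. For a constant $A$, let $\Omega_n$ be the event that $n^{-1}\sum_i|w_i|^q\le A$ and $\Sigma_n\ge A^{-1}I$. In case (A), require also $\lambda_n(1/A)\le\lambda$. Taking $A$ large makes $\limsup_nP(\Omega_n^c)$ arbitrarily small, so it suffices to argue on $\Omega_n$.

Replace $w_i$ by $w_i1_{(\sum_{j\le i}|w_j|^q\le nA)}$. This is $\mathcal F_{i-1}$-measurable and changes nothing on $\Omega_n$. We can therefore assume that, on the whole sample space,
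$$n^{-1}\sum_i|w_i|^q\le A,\qquad\text{and hence}\qquad\max_i|w_i|\le(An)^{1/q}.\tag{4.1}$$

Statements in probability now refer to $\Omega_n$. In particular, *with high probability* means outside a subset of $\Omega_n$ of vanishing probability. The letter $C$ denotes non-random constants that do not depend on $n$ or on the search. Expectation given $\mathcal F_{i-1}$ is written $E_{i-1}$.

### 4.2. The empirical process results

Write $\xi_i(t)=|\varepsilon_i-w_i't|$. Let $h_i(u)$ be $\mathcal F_{i-1}\otimes\mathcal B(\mathbb R)$-measurable with $|h_i|\le H$, where $H$ is non-random and may depend on $n$. Put
$$M(t,c)=\sum_i\big[h_i(\varepsilon_i)1_{\{\xi_i(t)\le c\}}-E_{i-1}h_i(\varepsilon_i)1_{\{\xi_i(t)\le c\}}\big].$$

**Theorem 4.1.** *With high probability, for all $|t|,|\tilde t|\le n$ and $c,\tilde c\in[0,\infty]$,*
$$|M(t,c)-M(\tilde t,\tilde c)|\le C\{(v\log n)^{1/2}+H\log n\},\qquad v=\sum_i\sum_\pm\Big|\int_{w_i'\tilde t\pm\tilde c}^{w_i't\pm c}h_i^2f\Big| .$$
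*Also with high probability, for every $|t|\le n$ at most $C\log n$ of the $\xi_i(t)$ share any one value.*

By symmetry of $f$,
$$P_c(a):=P(|\varepsilon_1-a|\le c)=F(c+a)+F(c-a)-1,$$
$$\mu_c(a):=E\,\varepsilon_11_{(|\varepsilon_1-a|\le c)}=\int_{c-a}^{c+a}uf(u)\,du .$$
Define
$$\mathbb G_n(t,c)=n^{-1/2}\sum_i[1_{\{\xi_i(t)\le c\}}-P_c(w_i't)],$$
$$\mathbb K_n(t,c)=n^{-1/2}\sum_iw_i[\varepsilon_i1_{\{\xi_i(t)\le c\}}-\mu_c(w_i't)].$$
At $t=0$ these are $\mathbb G_n(c)$ and $\mathbb K_n(c)$. Theorem 4.1 with $h_i=1$ gives
$$|\mathbb G_n(t,c)-\mathbb G_n(\tilde t,\tilde c)|\le C\{(\bar v\log n)^{1/2}+n^{-1/2}\log n\},\tag{4.2}$$
where $\bar v=n^{-1}\sum_i\sum_\pm|F(c\pm w_i't)-F(\tilde c\pm w_i'\tilde t)|$. The choice $\tilde c=\infty$ gives
$$|\mathbb G_n(t,c)|\le C(\log n)^{1/2},\qquad|\mathbb G_n(c_\psi)|\le C\{(1-\psi)\log n\}^{1/2}+Cn^{-1/2}\log n.\tag{4.3}$$

**Theorem 4.2.** (a) $\displaystyle\sup_{|t|\le n,\ c\ge0}\frac{|\mathbb K_n(t,c)-\mathbb K_n(c)|}{1+n^{1/2}|t|}=o_P(1)$.

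(b) *The process $\psi\mapsto\mathbb K_n(c_\psi)$ on $[0,1]$ is uniformly bounded and asymptotically equicontinuous in probability.*

The last result gives the exact constant in (4.2) for perturbations of order $n^{-1/2}$. Let
$$\Delta_n(c;b,d)=\mathbb G_n(n^{-1/2}b,\,c+n^{-1/2}d)-\mathbb G_n(c),\qquad U_n(b,d)=\frac1n\sum_i\max(|d|,|w_i'b|).$$

**Theorem 4.3.** *For $0<\underline c<\overline c<c_1$ and $B<\infty$,*
$$\sup_{|b|,|d|\le B}\Big|r_n^{-1}\sup_{\underline c\le c\le\overline c}|\Delta_n(c;b,d)|-\{2f(\underline c)U_n(b,d)\}^{1/2}\Big|=o_P(1).$$

## 5. Conclusion

In a sample without outliers, and under the conditions of case (A), the Forward Search forgets its start within $O(\log n)$ steps. The forward residuals then have a Bahadur representation with the same remainder rate as for known parameters, but with a constant that reflects the estimation. The results do not cover subsets of size $o(n)$, deletion residuals or contaminated samples.

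## Appendix A: Proofs of auxiliary Theorems 4.1–4.3

Two published results are used.

*Freedman's inequality* [11, Theorem 1.6]. Let $X$ be a sum of martingale differences bounded by $H$, with predictable variance $\langle X\rangle$. Then
$$P(|X|\ge x,\ \langle X\rangle\le v)\le2\exp[-x^2/\{2(v+Hx)\}].\tag{A.1}$$
For $x=2(vy)^{1/2}+4Hy$ the bound is at most $2e^{-y}$.

*Meyer's theorem* [19], see also [6]. Suppose finitely many counting processes have no common jumps, and have continuous compensators $\Lambda_k(s)$ tending to infinity. Then they can be written $\Pi_k\{\Lambda_k(s)\}$, where the $\Pi_k$ are independent unit Poisson processes.

**Proof of Theorem 4.1.**

1\. *One-sided version.* Rescale so that $H=1$. Treating positive and negative parts separately, assume $h_i\ge0$. For $g=(t,c)$ with $|t|\le n$ and $c\in[-\infty,\infty]$, let $g_i=c+w_i't$ and
$$M^\circ(g)=\sum_i\Big\{h_i(\varepsilon_i)1_{(\varepsilon_i\le g_i)}-\int_{-\infty}^{g_i}h_if\Big\},\qquad v^\circ(g,\tilde g)=\sum_i\Big|\int_{\tilde g_i}^{g_i}h_i^2f\Big|.$$
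It suffices to prove the inequality for $M^\circ$ and $v^\circ$. Left limits in $c$ extend it to indicators with strict inequality, and $M$ is a difference of two one-sided sums. The bound on ties follows from $h_i=1$, $\tilde t=t$ and $\tilde c\uparrow c$.

2\. *Grid.* Let $t$ run through an $n^{-3}$-net of the ball. Let $c$ run through $\pm\infty$ and the multiples of $n^{-2}$ in $[-2n^3,2n^3]$. There are at most $n^C$ grid points. For large $n$ we have $|w_i|\le n$, so moving $t$ to the net changes each $g_i$ by at most $n^{-2}$. Hence every $g$ has grid points $g^-,g^+$ with
$$g_i^-\le g_i\le g_i^+\ \text{ for all }i,\qquad\sum_i\{F(g_i^+)-F(g_i^-)\}\le C .$$
For $|c|\le n^3$ this holds because $f$ is bounded. For $c>n^3$, use the values $n^3-1$ and $\infty$ with Chebyshev's inequality. The case $c<-n^3$ is symmetric.

3\. *On the grid.* The martingale $M^\circ(g)-M^\circ(\tilde g)$ has predictable variance at most $v^\circ(g,\tilde g)\le n$. Apply (A.1) to each pair of grid points and each $v\in\{1,\dots,n\}$, with $y$ a large multiple of $\log n$. A union bound gives the inequality on the grid.

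4\. *Off the grid.* Monotonicity gives $M^\circ(g^-)-C\le M^\circ(g)\le M^\circ(g^+)+C$. Since $v^\circ(g^-,g^+)\le C$, item 3 shows $|M^\circ(g)-M^\circ(g^-)|\le C\log n$. Finally, $v^\circ(g^-,\tilde g^-)\le v^\circ(g,\tilde g)+C$. ∎

**Proof of Theorem 4.2.**

1\. *Truncation.* Fix $1/q<\alpha<1/2$. By (4.1),
$$P(\max_i|w_i\varepsilon_i|>n^\alpha)\le Cn^{1-\alpha q}\to0.\tag{A.2}$$
Replace $w_i\varepsilon_i$ by $h_i(\varepsilon_i)$, where $h_i(u)=w_iu1_{(|w_iu|\le n^\alpha)}$. The centring of $\mathbb K_n(t,c)$ changes by at most $Cn^{1/2-\alpha(q-1)}$. This vanishes because $\alpha(q-1)>1-1/q>1/2$. We may thus work with the truncated process, one coordinate at a time.

2\. *Part* (a). The function $u^2f(u)$ is bounded, since $f$ is bounded and $u^3f(u)\le3\int_0^us^2f(s)\,ds$ for $u>0$. In Theorem 4.1 take $(\tilde t,\tilde c)=(0,c)$. Then $v\le C|t|\sum_i|w_i|^3\le Cn^{1+1/q}|t|$. The difference in (a) is therefore at most
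$$C(n^{1/q-1/2}\log n)^{1/2}(n^{1/2}|t|)^{1/2}+Cn^{\alpha-1/2}\log n=o(1)(1+n^{1/2}|t|).$$

3\. *Part* (b). Use the parameter $s=\tau_\psi/\tau_1$, which is a homeomorphism of $[0,1]$. An increment over a dyadic $s$-interval of length $2^{-j}$ has predictable variance at most $C2^{-j}$. Apply (A.1) with $y=j$. Outside an event of probability at most $C\sum_{j\ge J}(2/e)^j$, all dyadic increments of each level $j\ge J$ are bounded by $C\{(j2^{-j})^{1/2}+jn^{\alpha-1/2}\}$.

Sum these bounds over $J\le j\le\log_2n$. Within a cell of the finest level, Theorem 4.1 bounds the oscillation by $Cn^{\alpha-1/2}\log n$. So the oscillation over any $s$-interval of length $2^{-J}$ is at most $C(J2^{-J})^{1/2}+o(1)$. This proves equicontinuity. Boundedness follows since $\mathbb K_n(0)=0$. ∎

**Proof of Theorem 4.3.**

1\. *Reduction to fixed $b,d$.* By (4.1) and (4.2), with high probability,
$$|\Delta_n(c;b,d)-\Delta_n(\tilde c;\tilde b,\tilde d)|\le Cr_n\big(|b-\tilde b|+|d-\tilde d|+n^{1/2}|c-\tilde c|\big)^{1/2}+Cn^{-1/2}\log n.\tag{A.3}$$
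Also, $U_n$ is Lipschitz with constant $C$. Using a finite net, it suffices to treat fixed $b,d$, which we drop from the notation. Fix $0<\theta<1/3$.

2\. *The summands.* Write $n^{1/2}\Delta_n(c)=\sum_i\{X_i(c)-E_{i-1}X_i(c)\}$, where
$$X_i(c)=1_{(|\varepsilon_i-n^{-1/2}w_i'b|\le c+n^{-1/2}d)}-1_{(|\varepsilon_i|\le c)} .$$
Let $p_i^\pm(c)$ be the probability, given $\mathcal F_{i-1}$, that $X_i(c)=\pm1$. The two ends of $[-c,c]$ move outwards by $n^{-1/2}(d+w_i'b)$ and $n^{-1/2}(d-w_i'b)$. These amounts vanish uniformly by (4.1). Since $f$ is bounded and uniformly continuous,
$$p_i^\pm(c)\le Cn^{-1/2}(1+|w_i|),\qquad\sum_ip_i^\pm(c)=n^{1/2}\{f(c)U^\pm+o(1)\}.\tag{A.4}$$
Here $U^\pm=n^{-1}\sum_i\{(d+w_i'b)_\pm+(d-w_i'b)_\pm\}$, with subscripts denoting positive and negative parts. The $o(1)$ term has a non-random bound, uniform in $c$. Note that $U^++U^-=2U_n\le C$.

3\. *Upper bound.* By (A.3), restricting $c$ to a grid of spacing $n^{-1/2}/\log n$ costs $o(r_n)$. Let $u$ be a fixed positive multiple of $\theta$. On the event $2f(\underline c)U_n\le u-\theta$, the predictable variance of $n^{1/2}\Delta_n(c)$ is at most $un^{1/2}$ for large $n$.

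With $x=\{(1+\theta)un^{1/2}\log n\}^{1/2}$, the bound in (A.1) is $n^{-(1+\theta)/2+o(1)}$. Its sum over the $O(n^{1/2}\log n)$ grid points vanishes, and only finitely many values of $u$ are needed. So, with high probability,
$$r_n^{-1}\sup_c|\Delta_n(c)|\le[(1+\theta)\{2f(\underline c)U_n+2\theta\}]^{1/2}+o(1).$$

4\. *Separated points.* Let $K=\lfloor n^{1/2-\theta}\rfloor$ and $g_k=\underline c+kn^{-1/2+\theta/2}$ for $1\le k\le K$. These points approach $\underline c$ uniformly.

Set $X_i(g_k)=0$ when $|w_i|>n^{\theta/4}$. For each $k$ the discarded probabilities sum to at most $Cn^{1/2-\theta/4}$, so (A.4) remains valid. By (A.1) with $y=\log n$, the discarded martingales are $o(n^{1/2}r_n)$ for all $k$, with high probability. For the remaining $i$, the ends move by $O(n^{-1/2+\theta/4})$, which is less than half the spacing for large $n$. Hence, for each $i$, at most one of the $X_i(g_k)$ is non-zero.

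5\. *Poisson embedding.* On an extended space, take independent standard exponentials $\chi_i$, independent of $\mathcal F_n$. Put $T_i=\chi_1+\dots+\chi_i$ and reveal $\mathcal F_i$ at time $T_i$. The $2K$ counting processes
$$s\mapsto\#\{i\le n:T_i\le s,\ X_i(g_k)=\pm1\}$$
have no common jumps. Their intensities on $(T_{i-1},T_i]$ are $p_i^\pm(g_k)$. Continue them after $T_n$ by independent unit Poisson processes.

By Meyer's theorem their values at $T_n$ are $\Pi_k^\pm(\Lambda_k^\pm)$, where the $\Pi_k^\pm$ are independent unit Poisson processes and $\Lambda_k^\pm=\sum_ip_i^\pm(g_k)\chi_i$. By (A.4), the variable $\sum_ip_i^\pm(g_k)(\chi_i-1)$ has variance at most $C$. Since $Kn^{-1/2}\to0$, Chebyshev's inequality bounds all these variables by $n^{1/4}$ with high probability. Writing $\tilde\Pi(s)=\Pi(s)-s$, we get, uniformly in $k$,
$$n^{1/2}\Delta_n(g_k)=\tilde\Pi_k^+(\Lambda_k^+)-\tilde\Pi_k^-(\Lambda_k^-)+o(n^{1/2}r_n),\qquad n^{-1/2}\Lambda_k^\pm=f(\underline c)U^\pm+o(1).$$

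6\. *Lower bound.* First let $u^+,u^-$ be fixed positive multiples of $\theta$, and put $s^\pm=u^\pm n^{1/2}$. Doob's inequality gives
$$P\{\sup_{s\le v}|\tilde\Pi(s)|\ge x\}\le2\exp[-x^2/\{2(v+x)\}].$$
Apply this forwards and backwards from $s^\pm$. With high probability, for all $k$,
$$|\tilde\Pi_k^\pm(s)-\tilde\Pi_k^\pm(s^\pm)|\le2\theta^{1/2}n^{1/2}r_n\quad\text{when } s\ge0,\ |s-s^\pm|\le2\theta n^{1/2}.\tag{A.5}$$

Let $h=\{(1-3\theta)\log n/(s^++s^-)\}^{1/2}$. Cramér's moderate deviation estimate states that $P\{\pm\tilde\Pi(s)\ge hs\}=\exp[-\{1+o(1)\}h^2s/2]$ when $h\to0$ and $h^2s\to\infty$. The $K$ events
$$\{\tilde\Pi_k^+(s^+)\ge hs^+,\ \tilde\Pi_k^-(s^-)\le-hs^-\}$$
are therefore independent with common probability $n^{-1/2+3\theta/2+o(1)}$. As $K$ times this probability diverges, one of them occurs with high probability.

These conclusions hold simultaneously for finitely many pairs $(u^+,u^-)$. We may thus choose $u^\pm$ as the least multiple of $\theta$ exceeding $f(\underline c)U^\pm$. Item 5 and (A.5) then give, with high probability,
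$$r_n^{-1}\max_k\Delta_n(g_k)\ge\{(1-3\theta)2f(\underline c)U_n\}^{1/2}-4\theta^{1/2}-o(1).$$
Let $\theta\downarrow0$ here and in item 3. ∎

## Appendix B: Proofs of main Theorems 3.1–3.5

We first expand a single step. Next we show that every search comes close to the true parameter. The estimators are then analysed, followed by the forward residuals. Throughout, $L=\sup|\dot f|<\infty$.

### B.1. A single step

Let $|t|\le n$ and $|k-n\psi|\le1$. Let $S$ index $k$ smallest values of $\xi_i(t)$, let $z$ be the largest of them, and put $M_S=n^{-1}\sum_{i\in S}w_iw_i'$. The following statements are uniform in all these choices.

By Theorem 4.1, $S$ differs from $\{i:\xi_i(t)\le z\}$ by at most $C\log n$ indices. Taylor's formula gives $|P_c(a)-G(c)|\le La^2$. Thus, with high probability,
$$|n^{1/2}\{G(z)-\psi\}+\mathbb G_n(t,z)|\le C(n^{1/2}|t|^2+n^{-1/2}\log n).\tag{B.1}$$
Apply Theorem 4.1 to the entries of $w_iw_i'$, with $\tilde c=\infty$, $H=Cn^{2/q}$ and $v\le Cn^{1+2/q}$. This gives
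$$M_S=n^{-1}\sum_iw_iw_i'P_z(w_i't)+o_P(1).\tag{B.2}$$
Theorem 4.2(a), with (A.2) to control ties, gives
$$n^{-1/2}\sum_{i\in S}w_i\varepsilon_i=\mathbb K_n(z)+n^{-1/2}\sum_iw_i\mu_z(w_i't)+o_P(1)(1+n^{1/2}|t|).\tag{B.3}$$

**Lemma B.1.** *Let $\delta_n\to0$. Uniformly over all searches and all $m_0\le m<n$ with $|t_m|\le\delta_n$, and with $\psi=(m+1)/n$,*
$$b_{m+1}-\mathbb B_n(\psi)=\rho_\psi\{b_m-\mathbb B_n(\psi)\}+o_P(1)(1+|b_m|).$$

**Proof.** Take $t=t_m$ and $S=S^{(m+1)}$. By (B.1) and (4.3), $G(z)=\psi+o_P(1)$. Uniform continuity of $\psi\mapsto c_\psi f(c_\psi)$ gives $2zf(z)=\psi\rho_\psi+o_P(1)$. Theorem 4.2(b) gives $\mathbb K_n(z)=\mathbb K_n(c_\psi)+o_P(1)$.

The function $uf(u)$ is bounded and uniformly continuous. So there is a bounded non-decreasing function $\omega$ with $\omega(0+)=0$ such that
$$|P_c(a)-G(c)|\le\omega(|a|),\qquad|\mu_c(a)-2acf(c)|\le|a|\,\omega(|a|).$$
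Splitting the sum at $|w_i|=\delta_n^{-1/2}$ and using (4.1) shows $n^{-1}\sum_i|w_i|^2\omega(|w_i|\delta_n)\to0$. Hence (B.2) and (B.3) become
$$M_S=\psi\Sigma_n+o_P(1),\qquad M_Sb_{m+1}=\mathbb K_n(c_\psi)+\psi\rho_\psi\Sigma_nb_m+o_P(1)(1+|b_m|).$$
Solve for $b_{m+1}$, using $(\psi\Sigma_n)^{-1}\mathbb K_n(c_\psi)=(1-\rho_\psi)\mathbb B_n(\psi)$. ∎

### B.2. Descent from an arbitrary start

**Lemma B.2.** *Consider case* (A), *and let $k_n=\lceil(\log n)^{1/2}\rceil$ and $\delta>0$. With high probability, every search has $|t_m|\le\delta$ for some $m_0<m\le m_0+k_n$.*

**Proof.** Put $\theta=(\psi_0-\lambda)/4$ and $z_m=\hat z^{(m)}/\sigma$.

1\. *Boundedness.* Since $\lambda_n(1/A)\le\lambda$, every set $S$ of at least $n\psi_0$ indices has $M_S\ge4\theta A^{-2}I$. For $m>m_0$, least squares on $S=S^{(m)}$ gives $t_m'M_St_m\le n^{-1}\sum_i\varepsilon_i^2$. With high probability, therefore, $|t_m|\le C$ and $n^{-1}\sum_i\xi_i(t_m)^2\le C$ for all searches and all $m>m_0$.

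At least $n-m$ of the $\xi_i(t_m)$ are at least $z_m$. So there is a constant $K$ with $|t_m|,z_m\le K$ for $m_0<m\le m_0+k_n$.

2\. *Descent.* Let $nQ_m$ be the sum of the $m$ smallest $\xi_i(t_m)^2$, so that $0\le Q_m\le C$ for $m>m_0$. With $S=S^{(m+1)}$, define the score
$$s_m=n^{-1}\sum_{i\in S}w_i(\varepsilon_i-w_i't_m).$$
Since $M_S\le\Sigma_n\le CI$, the least squares identity gives
$$Q_{m+1}\le n^{-1}\sum_{i\in S}\xi_i(t_{m+1})^2=Q_m+\frac{z_m^2}n-s_m'M_S^{-1}s_m\le Q_m+\frac{K^2}n-\frac{|s_m|^2}C.\tag{B.4}$$

3\. *The sign of the score.* Write $a_i=w_i't_m$. By (B.2), (B.3) and Theorem 4.2(b),
$$-t_m's_m=n^{-1}\sum_ia_i\nu_{z_m}(a_i)+o_P(1),$$
where
$$\nu_c(a)=aP_c(a)-\mu_c(a)=\int_0^cu\{f(a-u)-f(a+u)\}\,du .$$
For $a,u>0$ we have $f(a-u)\ge f(a+u)$, strictly if $f(a-u)>0$. As $\nu_c$ is odd, $a\nu_c(a)\ge0$ for all $a$. The inequality is strict when $a\ne0$ and $P_c(a)>0$.

4\. *A lower bound for the score.* Suppose $|t_m|>\delta$. By (4.3), $n^{-1}\sum_iP_{z_m}(a_i)\ge\psi_0-o(1)$. So a fraction of at least $\psi_0-\theta-o(1)$ of the indices has $P_{z_m}(a_i)\ge\theta$. A fraction of at most $\lambda$ has $|a_i|\le\delta/A$. By (4.1), a fraction of at most $\theta$ has $|a_i|>K_1$, for a constant $K_1$.

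For large $n$, a fraction of at least $\theta$ of the pairs $(a_i,z_m)$ therefore lies in the compact set
$$\{(a,c):\delta/A\le|a|\le K_1,\ 0\le c\le K,\ P_c(a)\ge\theta\}.$$
On this set $a\nu_c(a)$ is continuous and positive. Hence there is a constant $s_*>0$ such that, with high probability, $|s_m|\ge s_*$ for every search and every $m$ in the range with $|t_m|>\delta$.

5\. *Conclusion.* If $|t_m|>\delta$ throughout the range, (B.4) makes $Q_m$ fall by at least $k_n(s_*^2/C-K^2/n)$. This diverges, contradicting $0\le Q_m\le C$. ∎

### B.3. The regression estimators

**Proof of Theorem 3.3.** There is a sequence $\delta_n\to0$ such that, with high probability, each search in $\mathcal S_n$ has $|t_{m_*}|\le\delta_n$ for some $m_0\le m_*\le m_0+k_n$. In case (B), take $m_*=m_0$. In case (A), use Lemma B.2 and a diagonal argument. Enlarge $\delta_n$ so that $n^{1/2}\delta_n\to\infty$.

Choose $\rho\in(\rho_*,1)$ with $\Gamma\log(1/\rho)>1/2$. By Theorem 4.2(b), $\mathbb B_n$ is bounded and asymptotically equicontinuous in probability on $[\psi_0/2,1]$. Lemma B.1 then shows that, with high probability, whenever $|t_m|\le\delta_n$,
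$$|b_{m+1}|\le\rho|b_m|+O_P(1),\tag{B.5}$$
$$|b_{m+1}-\mathbb B_n\{(m+1)/n\}|\le\rho|b_m-\mathbb B_n(m/n)|+o_P(1).\tag{B.6}$$
The remainders depend neither on $m$ nor on the search.

By (B.5) and induction, $|t_m|\le\delta_n$ for all $m\ge m_*$, with high probability. Iterating (B.6) gives, for all $m\ge m_1-1$,
$$|b_m-\mathbb B_n(m/n)|\le\rho^{\Gamma\log n-k_n-1}\{n^{1/2}\delta_n+O_P(1)\}+o_P(1)=o_P(1).\qquad∎$$

### B.4. The forward residuals

**Proof of Theorem 3.1.** By Theorem 3.3 we may restrict attention to the event that $|b_m|\le B$ for all $m\ge m_1$ and all searches in $\mathcal S_n$, for a large constant $B$. For $\psi\in\Psi_n$, let $(t,z)$ stand for either $(t_{\lfloor n\psi\rfloor},\hat z_\psi/\sigma)$ or $(0,\hat c_\psi)$. Put $e=G(z)-\psi$ and $\ell=n^{-1}\log n$. The bounds in items 1–4 hold uniformly, with high probability.

1\. *The probability scale.* Integrating $f(c+u)\ge f(c)-Lu$ gives
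$$f(c)^2\le L\{1-G(c)\},\qquad c\ge0.\tag{B.7}$$
Apply (4.2) to $(t,z)$ and $(0,c_\psi)$. By Taylor's formula and (B.7),
$$\bar v\le|e|+Cf(z)|t|+C|t|^2\le C\{|e|+(1-\psi)^{1/2}n^{-1/2}+n^{-1}\}.$$
Hence
$$|\mathbb G_n(t,z)-\mathbb G_n(c_\psi)|\le Cr_n\{n^{1/2}|e|+(1-\psi)^{1/2}\}^{1/2}+Cn^{-1/2}\log n.\tag{B.8}$$
Insert this and (4.3) in (B.1), and use $n^{-1/2}\le2(1-\psi)^{1/2}$. We obtain $|e|\le C[\{(1-\psi)\ell\}^{1/2}+(|e|\ell)^{1/2}+\ell]$, and so
$$|e|\le C[\{(1-\psi)\ell\}^{1/2}+\ell].\tag{B.9}$$
The right-hand side of (B.8) therefore vanishes, and (B.1) gives
$$n^{1/2}e=-\mathbb G_n(c_\psi)+o(1).\tag{B.10}$$

2\. *The largest residual.* Define $c^*$ by $1-G(c^*)=1/(n\log n)$, and put $a_i=Bn^{-1/2}|w_i|$. Let $L_n$ be the supremum of $|\dot f(c)|$ over $c\ge c^*-Bn^{-1/2}(An)^{1/q}$. This lower limit tends to $c_1$, so $L_n\to0$ whether $c_1$ is finite or not. Taylor's formula, (B.7) and (4.1) give
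$$\sum_i\{1-G(c^*-a_i)\}\le\frac1{\log n}+2f(c^*)\sum_ia_i+L_n\sum_ia_i^2\le\frac C{(\log n)^{1/2}}+CL_n\to0 .$$
Taking expectations shows that $\max_i(|\varepsilon_i|+a_i)\le c^*$ with high probability. Thus $1-G(z)\ge1/(n\log n)$.

3\. *The quantile scale.* Let $\phi(u)=2f(c_u)$, so that $dc_u/du=1/\phi(u)$. By item 2, $z<c_1$, and hence
$$2f(c_\psi)(z-c_\psi)-e=\int_\psi^{\psi+e}\Big\{\frac{\phi(\psi)}{\phi(u)}-1\Big\}du .$$
Assumption 3.1(i)(b) bounds the derivative of $\log\phi(u)$ by $\gamma/(1-u)$ in absolute value. Thus
$$\Big|\log\frac{\phi(\psi)}{\phi(u)}\Big|\le\gamma\Big|\log\frac{1-\psi}{1-u}\Big| .$$

If $1-\psi\ge\ell\log n$, then (B.9) gives $|e|/(1-\psi)\to0$. The integral is then bounded by $Ce^2/(1-\psi)\le C\ell$. Otherwise $|e|\le C\ell\log n$, and both $1-\psi$ and $1-u$ lie between $1/(n\log n)$ and $C\ell\log n$. The integral is then bounded by $Cn^{-1}(\log n)^{2+3\gamma}$.

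In both cases it is $o(n^{-1/2}r_n)$. With (B.1) this gives
$$2f(c_\psi)n^{1/2}(z-c_\psi)+\mathbb G_n(c_\psi)=-\{\mathbb G_n(t,z)-\mathbb G_n(c_\psi)\}+o(r_n).\tag{B.11}$$
For the first choice of $(t,z)$ the left-hand side is $R_\psi$. Subtracting the left-hand side for the second choice gives $D_\psi$.

4\. *The right tail.* By (B.8), (B.10) and (B.11),
$$r_n^{-1}(|R_\psi|+|D_\psi|)\le C\{|\mathbb G_n(c_\psi)|+(1-\psi)^{1/2}\}^{1/2}+o(1).$$
By (B.7),
$$W_n(\psi)\le V_n(\psi)\le|\mathbb G_n(c_\psi)|+C(1-\psi)^{1/2}|\mathbb B_n(\psi)|.$$
The process $\mathbb G_n(c_\psi)$ converges to a Brownian bridge. So the suprema of both bounds over $\psi\ge\psi_2$ vanish in probability as $n\to\infty$ and then $\psi_2\uparrow1$. It suffices to prove (a)–(c) with every supremum restricted to $\psi\le\psi_2$, for fixed $\psi_2\in(\psi_0,1)$.

5\. *Removing the search.* On this range $f(c_\psi)$ is bounded away from zero. Put $d_n(\psi)=-\mathbb G_n(c_\psi)/\{2f(c_\psi)\}$. By (B.11), $n^{1/2}(z-c_\psi)=d_n(\psi)+o_P(1)$ for both choices of $z$. By Theorem 3.3, $b_{\lfloor n\psi\rfloor}=\mathbb B_n(\psi)+o_P(1)$. Now (B.11) and (A.3) give, uniformly,
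$$R_\psi=-\Delta_n\{c_\psi;\mathbb B_n(\psi),d_n(\psi)\}+o_P(r_n),\qquad D_\psi=-\Delta_n\{\hat c_\psi;\mathbb B_n(\psi),0\}+o_P(r_n).$$
The leading terms do not involve the search. This proves (c).

6\. *Part* (a). Divide $[\psi_0,\psi_2]$ into $J$ equal intervals $[\pi_j,\pi_{j+1}]$. On each, replace $\mathbb B_n(\psi)$ and $d_n(\psi)$ by their values at $\pi_j$. By (A.3) and equicontinuity, the error divided by $r_n$ vanishes in probability as $n\to\infty$ and then $J\to\infty$.

Theorem 4.3 is uniform in $b,d$, so it applies to these random values. It gives
$$r_n^{-1}\sup_{\pi_j\le\psi\le\pi_{j+1}}|\Delta_n\{c_\psi;\mathbb B_n(\pi_j),d_n(\pi_j)\}|=V_n(\pi_j)^{1/2}+o_P(1).$$
Use all the intervals for the upper bound. For the lower bound, omit the first, which is only partly in $\Psi_n$. By equicontinuity of $V_n$, both maxima over $j$ approach $\sup_{\psi_0\le\psi\le\psi_2}V_n(\psi)^{1/2}$ in the same iterated limit.

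7\. *Part* (b). Replace $\mathbb B_n(\psi)$ by $\mathbb B_n(\pi_j)$ as in item 6. By item 5, $n^{1/2}(\hat c_\psi-c_\psi)$ is asymptotically equicontinuous, so the jumps of $\hat c_\psi$ are uniformly $o_P(n^{-1/2})$. By (A.3), the supremum over the points $\hat c_\psi$ with $\pi_j\le\psi\le\pi_{j+1}$ differs by $o_P(r_n)$ from the supremum over $[\hat c_{\pi_j},\hat c_{\pi_{j+1}}]$.

With high probability this interval lies between two fixed intervals arbitrarily close to $[c_{\pi_j},c_{\pi_{j+1}}]$. Theorem 4.3 with $d=0$, and continuity of $f$, show that the supremum is $r_n\{W_n(\pi_j)^{1/2}+o_P(1)\}$. Conclude as in item 6. ∎

**Proof of Theorem 3.2.** With probability tending to one the search is in class (B) with $\delta_n=n^{-1/4}$. Theorem 3.1 covers $\psi\in\Psi_n$, so let $\psi_0\le\psi\le m_1/n$. Define $(t,z)$ and $e$ as in the previous proof.

By (B.5), $|t|=O_P(n^{-1/4-\eta})$ uniformly. In (4.2) we have $\bar v\le|e|+C|t|$. Thus (B.1) gives
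$$|n^{1/2}e+\mathbb G_n(c_\psi)|\le C\{(|e|+|t|)\log n\}^{1/2}+Cn^{1/2}|t|^2+Cn^{-1/2}\log n .$$
By (B.1) and (4.3), $e=O_P(\ell^{1/2})$. The right-hand side therefore vanishes, so that $e=O_P(n^{-1/2})$. Inserting this again shows that the right-hand side has the stated order. Finally, Taylor's formula gives $2f(c_\psi)(z-c_\psi)=e+O_P(n^{-1})$. The two choices of $(t,z)$ give the bounds for $R_\psi$ and $D_\psi$. ∎

### B.5. The variance estimator and the stationary case

**Proof of Theorem 3.4.**

1\. *Removing the regression.* Let $S_0$ index the $m$ smallest $|\varepsilon_i|$, and put $Y_m=\sum_{i\in S_0}\varepsilon_i^2$. With $S=S^{(m)}$,
$$m(\hat\sigma^{(m)}/\sigma)^2=\sum_{i\in S}\varepsilon_i^2-b_m'M_Sb_m\ge Y_m-C|b_m|^2 .$$
The definitions of $t_m$ and $S^{(m)}$ also give
$$m(\hat\sigma^{(m)}/\sigma)^2\le\sum_{i\in S}\xi_i(t_{m-1})^2\le\sum_{i\in S_0}\xi_i(t_{m-1})^2\le Y_m-2b_{m-1}'\mathbb K_n(\hat c_\psi)+C|b_{m-1}|^2 .$$
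By Theorem 4.2(b) and the proof of Theorem 3.3, $m(\hat\sigma^{(m)}/\sigma)^2=Y_m+O_P(1)$ uniformly in $m\ge m_1$.

2\. *The trimmed sum.* Let $m<n$. The expression $\sum_i\min(\varepsilon_i^2,c^2)-(n-m)c^2$ has maximum $Y_m$, attained at $c=\hat c_\psi$. Its expectation has maximum $n\tau_\psi$, attained at $c=c_\psi$. Let $\mathbb H_n(c)$ be the empirical process of the functions $\min(u^2,c^2)$. Comparing the two maxima gives
$$\tau_\psi\mathbb L_n(\psi)=\mathbb H_n(c_\psi)\le n^{1/2}(Y_m/n-\tau_\psi)\le\mathbb H_n(\hat c_\psi).$$
For $m=n$ the first inequality is an identity.

The functions $\min(u^2,c^2)$, $0\le c\le\infty$, are linearly ordered and have the square integrable envelope $u^2$. They therefore form a VC-subgraph class, which is Donsker [21, Section 2.6]. The map $\psi\mapsto\min(\varepsilon_1^2,c_\psi^2)$ is $L^2$-continuous on $[0,1]$, and $G(\hat c_\psi)-\psi$ vanishes uniformly. Hence $\mathbb H_n(\hat c_\psi)-\mathbb H_n(c_\psi)=o_P(1)$ uniformly. With item 1 this proves the first expansion.

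3\. *Scaled residuals.* Put $z=\hat z^{(m)}/\sigma$ and $s=\hat\sigma^{(m)}_{\rm corr}/\sigma$. Then
$$\frac zs-c_\psi=\frac{z-c_\psi}s-c_\psi\frac{s^2-1}{s(s+1)} .$$
Multiply by $2f(c_\psi)n^{1/2}$. The second expansion follows from the first, Theorem 3.1 and the boundedness of $cf(c)$. ∎

**Proof of Theorem 3.5.** For $\psi\le\tilde\psi$, the predictable covariances of $\mathbb G_n$ and of $\mathbb K_n$ at $c_\psi,c_{\tilde\psi}$ are $\psi(1-\tilde\psi)$ and $\tau_\psi\Sigma_n$. The cross covariances vanish by symmetry of $f$. The ergodic theorem gives $\Sigma_n\to\Sigma$, and the moments of order $q$ give the Lindeberg condition.

By the martingale central limit theorem and Theorem 4.2(b), $\{\mathbb G_n(c_\psi),2f(c_\psi)\mathbb B_n(\psi)\}$ converges weakly to $\{\mathbb G(\psi),\mathbb Z(\psi)\}$ in the uniform norm on $[\psi_0,1]$. By the ergodic theorem and the Lipschitz property, $U_n(b,d)$ converges to $\int\max(|d|,|x'b|)P_x(dx)$ uniformly on bounded sets. Apply the continuous mapping theorem to Theorem 3.1(a) and (b). ∎
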